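\documentclass{llncs}
\usepackage{amsmath,amssymb}
\newcommand{\vv}{{\bf v}}

\begin{document}

\title{Superselectors by Greedy Colouring:\\ A Simple Construction}
\author{Claude}
\date{Autonomous unpublished manuscript}
\institute{}
\maketitle

\begin{abstract}
We give a short, self-contained proof of the theorem of Cicalese and Vaccaro
on the size and deterministic construction of \emph{superselectors}. Each row
of our matrix is a colour class of a greedily coloured multigraph, and one
counting argument gives both the matrix and the algorithm. We obtain their
size bound for all values of the parameters, in time $O(n^p\log n)$ instead of
$O(p^3n^{p+1}\log n)$. For some parameters the matrix is smaller than their
bound by a factor polynomial in $p$.
\end{abstract}

\section{Introduction}

A combinatorial object that has to meet many requirements at once need not be
built for all of them at once. Superselectors are a case in point. Cicalese and
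Vaccaro \cite{CV} introduced them as a common generalization of superimposed
codes \cite{KS}, selectors \cite{DGV} and several related tools of group
testing and multi-access communication. A superselector is a binary matrix with
$n$ columns that is a selector, of prescribed strength, for sets of each size
$j=1,\dots,p$. The main theorem of \cite{CV} bounds the number of rows needed
and shows that the bound is attained deterministically, in time polynomial in
$n$ for fixed $p$.

The proof in \cite{CV} analyses two random matrices, one of them by a union
bound over all set sizes together. It then removes the randomness entry by
entry. This takes a table of probabilities filled in by dynamic programming,
and a case analysis of partially chosen rows. We know of no other proof of the
full theorem. For a single selector, De Bonis, G\k{a}sieniec and Vaccaro
\cite{DGV} use a greedy hypergraph cover with exponentially many (in $n$)
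candidate rows; see also \cite{DB}. Later constructions use the Lov\'asz Local
Lemma and give randomized algorithms \cite{GRV,DDV}.

Here we prove the theorem from two observations. First, a good next row can be
read off a greedy colouring, by the pigeonhole principle. Second, different set
sizes can be served by separate matrices: once parameters are rounded to powers
of two and redundant matrices are dropped, the total size is bounded by two
geometric series. No probability is estimated or computed, and there is no
separate derandomization. Table~\ref{tab} compares the two proofs.

\begin{table}[ht]
\centering
\begin{tabular}{|l||l|l|}
\hline
 & Cicalese and Vaccaro \cite{CV} & This paper\\
\hline\hline
Existence & two random constructions & greedy colouring\\
\hline
Algorithm & conditional expectations, & the same colouring\\
 & with dynamic programming & \\
\hline
Size & $O(B)$ & $O(B)$\\
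\hline
Time & $O(p^3n^{p+1}\log n)$ & $O(n^p\log n)$\\
\hline
\end{tabular}
\smallskip
\caption{The two constructions; $B$ is defined in Theorem~\ref{thm:main}.}
\label{tab}
\end{table}

The ingredients are classical. The view of a selector as a greedy cover of what
we call demands is due to \cite{DGV}, who rely on Lov\'asz \cite{Lov}; see
\cite{AMS} for general problems of this kind. The colouring is the greedy rule
for maximum cuts of Sahni and Gonzalez \cite{SG}, which may itself be viewed as
the most elementary case of conditional expectations. Isolating elements by
counting colliding pairs is familiar from hashing \cite{FKS}. Clementi
\emph{et al.} \cite{CCMPS} build selective families one set at a time by
conditional probabilities. Concatenation over geometric scales goes back at
least to Koml\'os and Greenberg \cite{KG}, and \cite{CV} also stacks its two
matrices. What we add is the use of the colouring to find rows
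(Lemma~\ref{lem:row}) and the reduction of superselectors to single selectors
(Theorem~\ref{thm:size}). We do not optimize constants, and our running time,
like that of \cite{CV}, is exponential in $p$.

\section{The $(p,\vv,n)$-superselector}

Throughout, $n\ge2$, $[n]=\{1,\dots,n\}$, and $\log$ is to base $2$. We
identify a row of a binary matrix with $n$ columns with the set
$T\subseteq[n]$ of positions of its $1$'s. The \emph{size} of the matrix is its
number of rows. An element $a$ of a set $S\subseteq[n]$ is \emph{isolated} in
$S$ if $T\cap S=\{a\}$ for some row $T$.

A matrix is a \emph{$(j,v,n)$-selector} \cite{DGV} if every set of $j$ columns
has at least $v$ isolated elements. Equivalently, any $j$ columns contain at
least $v$ distinct rows of the identity matrix $I_j$.

\begin{definition}[\cite{CV}]
Let $1\le p\le n$, and let $\vv=(v_1,\dots,v_p)$ have integer entries
$0\le v_j\le j$. A \emph{$(p,\vv,n)$-superselector} is a matrix that is a
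$(j,v_j,n)$-selector for all $j\in[p]$.
\end{definition}

We write $r_j=j-v_j+1$. The requirement is then that every set of $j\le p$
columns has \emph{fewer than $r_j$ non-isolated elements}. The following result
is proved in Section~\ref{sec:bounds}. It contains Theorem~1 of \cite{CV},
together with the explicit time bound of Theorem~4 there.

\begin{theorem}\label{thm:main}
Let
\[
B=\max_{j\in[p]}\,k_j\log\frac nj,\qquad\mbox{where}\quad
k_j=\min\left\{\frac{3epj}{r_j},\ \frac{ej^2}{\log e}\right\}.
\]
A deterministic algorithm builds a $(p,\vv,n)$-superselector of size $O(B)$ in
time $O(n^p\log n)$. The implied constants are absolute.
\end{theorem}

Time is counted in elementary operations on integers of $O(p\log n)$ bits.

\section{Applications of superselectors}

Theorem~\ref{thm:main} can replace its counterpart wherever that is used in
\cite{CV}. We recall two of those uses; neither is needed later.

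\smallskip\noindent
{\bf Superimposed codes.}
With $v_j=j$ for all $j$, no column is covered by the Boolean sum of $p-1$
others. The size is $O(p^2\log n)$.

\smallskip\noindent
{\bf Tracing many users.}
Let $1\le k\le s\le n/2$. Take $p=2s$, $v_j=\min\{j,k\}$ for $j<2s$, and
$v_{2s}=s+1$. Then $k_j=O(k^2)$ for $j\le2k$ and $k_j=O(s)$ for $j>2k$, so the
size is $O((s+k^2)\log n)$. Given the Boolean sum of a set $P$ of at most $s$
columns, let $C\supseteq P$ be the set of columns that it covers. An element
isolated in a set between $P$ and $C$ must lie in $P$. Since $v_{2s}>s$, this
forces $|C|<2s$. The isolated elements of $C$ therefore reveal at least
$\min\{|P|,k\}$ members of $P$.

\section{Bounds on the size of a $(p,\vv,n)$-superselector}\label{sec:bounds}

We begin with two lemmas, for which we fix integers $1\le r\le q\le n$. A
\emph{demand} is a pair $(R,S)$ with $R\subseteq S\subseteq[n]$, $|R|=r$ and
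$|S|\le q$. A row $T$ \emph{satisfies} it if $T\cap S=\{a\}$ for some $a\in R$.

\begin{lemma}\label{lem:row}
Given any $N$ demands, one can find a row that satisfies at least $rN/(4q)$ of
them.
\end{lemma}

\begin{proof}
There are $rN$ triples $(a,R,S)$ with $(R,S)$ a given demand and $a\in R$. For
each triple, draw a new edge from $a$ to every other element of $S$. This gives
a multigraph on $[n]$ with at most $qrN$ edges.

Colour the vertices $1,\dots,n$ in turn with $2q$ colours, giving each vertex a
colour that creates the fewest monochromatic edges. At most a fraction $1/(2q)$
of its edges to earlier vertices become monochromatic. Hence there are at most
$rN/2$ monochromatic edges in all.

Each edge belongs to just one triple, so at least $rN/2$ triples have no
monochromatic edge. In at least $rN/(4q)$ of these, $a$ lies in one and the
same colour class $T$. For each such triple $T\cap S=\{a\}$. Thus $T$ satisfies
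their demands, which are distinct because $T\cap S$ determines $a$. \qed
\end{proof}

\begin{lemma}\label{lem:block}
One can find a matrix $M_{q,r}$ of size at most
$5\frac{q^2}{r}\ln\frac{2en}{q}$ in which every set of at most $q$ columns has
fewer than $r$ non-isolated elements.
\end{lemma}

\begin{proof}
It suffices to satisfy all demands, since $r$ non-isolated elements of $S$
would form an unsatisfied demand $(R,S)$. From
$(q/n)^q\sum_{i\le q}\binom ni\le(1+q/n)^n\le e^q$ we see that there are at
most $(en/q)^q$ choices of $S$, and so at most $D=(2en/q)^q$ demands.

As long as some demands are unsatisfied, apply Lemma~\ref{lem:row} to them and
append the row found. After $t\ge1$ rows, at most
$D(1-\frac r{4q})^t<De^{-rt/(4q)}$ demands remain. So the process stops within
$\lceil\frac{4q}r\ln D\rceil\le\frac{5q}r\ln D$ rows. \qed
\end{proof}

The superselector is a stack of a few of these matrices.

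\begin{theorem}\label{thm:size}
There is a $(p,\vv,n)$-superselector of size at most $500B$.
\end{theorem}

\begin{proof}
If $p>n/2$, take the identity matrix $I_n$. Indeed, for $j=\lfloor n/2\rfloor$
we have $r_j\le2j$ and $\log(n/j)\ge1$, so $B\ge k_j\ge j\ge n/3$.

Let $p\le n/2$. To each $j$ with $v_j\ge1$ assign a pair $(q,r)$: the number
$q$ is the least member of $\{1,2,4,\dots\}\cup\{p\}$ that is at least $j$, and
$r$ is the largest power of two that is at most $r_j$. Then
$r\le r_j\le j\le q\le p$, and $M_{q,r}$ is a $(j,v_j,n)$-selector. We have
$q\le2j$ and $r\ge r_j/2$, and $\ln(2en/q)\le\frac52\log(n/j)$ because
$n/j\ge2$. Hence the size $m_{q,r}$ of $M_{q,r}$ satisfies
\begin{equation}\label{eq:block}
m_{q,r}\ \le\ 100\,\frac{j^2}{r_j}\log\frac nj
\ \le\ 100B\left(\frac qp+\frac1r\right).
\end{equation}
The second inequality holds because
$\frac{j^2}{r_j}=\frac{pj}{r_j}\cdot\frac jp=j^2\cdot\frac1{r_j}$, while
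$k_j\ge\min\{\frac{pj}{r_j},j^2\}$.

If $q'\ge q$ and $r'\le r$, then $M_{q',r'}$ has the property required of
$M_{q,r}$. So keep only those assigned pairs that are not dominated in this way
by a different assigned pair, and stack their matrices, once each. The result
is a $(p,\vv,n)$-superselector. No two kept pairs share a coordinate, as one
would dominate the other. Over the kept pairs, therefore, $\sum q\le p+2p$ and
$\sum1/r\le2$. By (\ref{eq:block}), the total size is at most $500B$. \qed
\end{proof}

\begin{remark}
For $p\le n/2$ the kept pairs have distinct $r$, so there are at most
$1+\log p$ of them. By the first inequality in (\ref{eq:block}), the same
matrix also has size at most
\[
100\,(1+\log p)\,\max_{j\in[p]}\frac{j^2}{r_j}\log\frac nj .
\]
This can be much less than $B$. If $r_j=\lceil j^2/p\rceil$ and $n\ge p^2\ge4$,
it is $O(p\log p\log n)$, whereas the term $j=\lceil p^{2/3}\rceil$ gives
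$B=\Omega(p^{4/3}\log n)$.
\end{remark}

\noindent
{\bf Deterministic construction.}
The proofs above already describe a deterministic algorithm. Counting its steps
completes the proof of Theorem~\ref{thm:main}.

\begin{theorem}
The matrix of Theorem~\ref{thm:size} is built in time $O(n^p\log n)$.
\end{theorem}

\begin{proof}
If $p>n/2$, then $p\ge2$ and writing $I_n$ takes time $O(n^2)$. Otherwise, the
kept pairs are found in time $O(p^2)$. Fix one of them, and let $D=(2en/q)^q$
as before; $D\ge n$, since $D$ bounds the number of sets of size at most $q$.
Listing the demands takes time $O(qD)$. To find a row, store each edge at its
larger endpoint and colour each vertex using $2q$ counters. Together with
choosing $T$ and deleting the satisfied demands, this takes time
$O(q^2D+qn)=O(q^2D)$. There are $O(q^2\log n)$ rows, so $M_{q,r}$ costs
\[
O\big(q^4(2e/q)^q\,n^q\log n\big)=O(n^q\log n),
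\]
as $q^4(2e/q)^q$ is bounded. The kept pairs have distinct $q\le p$, and
$\sum_{q\le p}n^q\le2n^p$. \qed
\end{proof}

\end{document}
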